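\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\vv}{\mathrm{v}}
\DeclareMathOperator{\Ca}{Ca}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the arithmetic of ideals of quadratic orders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Brantner, Geroldinger, and Reinhart on the catenary degrees and distances occurring in the monoids of nonzero ideals and of invertible ideals of a quadratic order. The same method yields their description of the unions of sets of lengths.
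\end{abstract}

\maketitle

\section{Introduction}\label{1}

In the ring of integers of a number field, ideals factor uniquely. In a non-maximal order $\cO$ this fails at the primes containing the conductor, both in the monoid $\cI(\cO)$ of nonzero ideals and in the monoid $\cI^*(\cO)$ of invertible ideals. Two standard measures of the failure are the set of distances $\Delta(\cdot)$ and the set of catenary degrees $\Ca(\cdot)$; see \cite{GHK} for the general theory. Precise values are known mainly under additional hypotheses, such as seminormality (\cite{GKR}).

For orders in quadratic number fields, Brantner, Geroldinger, and Reinhart found both sets in all cases. The purpose of this paper is to give a short proof of their result \cite[Theorem 1.1]{BGR}, which we state in terms of a single parameter.

\begin{theorem}\label{main}
Let $K$ be a quadratic number field with discriminant $d_K$, let $f\in\N_{\ge2}$, and let $\cO$ be the order in $K$ with conductor $f\cO_K$. Put
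\[
c=\begin{cases}
2&\text{if $f$ is squarefree and all its prime divisors are inert,}\\
3&\text{if $f$ is squarefree and has a prime divisor that is not inert,}\\
5&\text{if $\vv_2(f)\in\{2,3\}$ and $d_K\equiv1\bmod 8$,}\\
4&\text{otherwise.}
\end{cases}
\]
Then
\[
\Ca\big(\cI(\cO)\big)=[1,c],\quad \Ca\big(\cI^*(\cO)\big)=[2,c],\quad
\Delta\big(\cI(\cO)\big)=\Delta\big(\cI^*(\cO)\big)=[1,c-2].
\]
In particular, each of the two monoids is half-factorial if and only if its catenary degree is $2$, and this happens if and only if $c=2$.
\end{theorem}

The proof in \cite{BGR}, which is the only earlier one known to us, works with $\Z$-bases of ideals. It derives a composition formula for these bases, counts the invertible ideal atoms of each norm (a description going back to Butts and Pall \cite{BP}), and constructs relations between atoms separately for many residue classes of the discriminant. We need neither the formula nor the count, and we compute with elements of a localization of $\cO$. There are three simplifications.
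\begin{itemize}
\item The identity $\alpha(\overline\alpha+p^j)=p^j(\alpha+p^{-j}\alpha\overline\alpha)$ produces relations between atoms for all primes and all splitting types at once. With $j=2$ it gives the distance $1$ and the catenary degree $3$, replacing the case analysis in \cite[Propositions 4.3, 4.5, and 4.8.1]{BGR}.
\item All upper bounds come from one chain, which runs through shortest factorizations of the powers of $p$.
\item Non-invertible ideals need not be classified. For the upper bounds it is enough that, locally, every ideal atom contains an irreducible element.
\end{itemize}

Several ideas are taken from earlier work, although we prove all that we use. From \cite{BGR} come the passage to primary components, the normal form $p^mA$ and the reduction to products of two atoms (Proposition 4.1 there), the statement of our Lemma~\ref{bounds}.1 (Lemma 4.9), the use of short factorizations of powers of $p$ (Lemma 4.10 and Proposition 4.11), and the test ideals $\fm^2$, $(p^4)$, $(2^5)$, $(2^7)$, and $8A$ (Lemma 4.2 and Propositions 4.4 and 4.12). For prime $f$, the relation $\fm^2=p\fm$ and the resulting normal form appear in work of Peruginelli and Zanardo \cite[Section 2]{PZ}. Monoids of ideals of stable orders, a class containing the quadratic ones, are studied in \cite{BaGR}. We do not treat factorizations of the elements of $\cO$ itself, for which see \cite[Theorem 4.14]{BGR} and \cite{Re,KM}.

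Section~\ref{2} fixes the terminology, Section~\ref{3} describes the localizations of $\cO$, and Section~\ref{4} contains the proof of Theorem~\ref{main}. In Section~\ref{5} we recover \cite[Theorem 5.2]{BGR} on unions of sets of lengths as a by-product.

\section{Background on factorizations in monoids}\label{2}

For $a,b\in\Z\cup\{\infty\}$ we write $[a,b]=\{x\in\Z\mid a\le x\le b\}$; thus $[1,0]=\emptyset$.

\subsection{\bf Lengths and catenary degrees.}
Our monoids are commutative, have no unit other than $1$, and are atomic, but they need not be cancellative. Let $H$ be a monoid. A \emph{factorization} $z$ of $a\in H$ is an unordered list of atoms with product $a$, and its \emph{length} $|z|$ is the number of entries. The lengths of the factorizations of $a$ form the set $\sL(a)$. The set $\Delta(H)$ consists of the differences between consecutive members of the sets $\sL(a)$, and $H$ is \emph{half-factorial} if $\Delta(H)=\emptyset$.

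The \emph{distance} between two factorizations is the larger of the two lengths left after their common atoms are deleted. The \emph{catenary degree} $\sfc(a)$ is the least $N\ge0$ such that any two factorizations of $a$ are joined by a chain of factorizations of $a$ in which neighbors have distance at most $N$. Clearly $\sfc(a)\le\sup\sL(a)$. We put $\Ca(H)=\{\sfc(a)\mid a\in H\}\setminus\{0\}$ and $\sfc(H)=\sup\Ca(H)$. An element of a divisor-closed submonoid has the same factorizations there as in $H$.

\subsection{\bf Steps between factorizations.}
Let $N\ge2$. An \emph{$N$-step} replaces $r$ atoms of a factorization by $s$ atoms with the same product, where $r,s\in[2,N]$. We call $H$ \emph{$N$-connected} if any two factorizations of the same element are joined by finitely many $N$-steps. This property passes to divisor-closed submonoids. It also passes to coproducts, since we can work in one component at a time.

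\begin{lemma}\label{general}
Let $H$ be a monoid.
\begin{enumerate}
\item[\textnormal{1.}] If $H$ is $N$-connected, then $\Ca(H)\subset[1,N]$ and $\Delta(H)\subset[1,N-2]$.
\item[\textnormal{2.}] If $H$ is cancellative, then $1\notin\Ca(H)$, and $\sfc(a)\ge k$ whenever $k\ge3$ and $\sL(a)\cap[2,k]=\{2,k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. An $N$-step covers a distance of at most $N$. It changes the length by at most $N-2$, so it cannot cross a larger gap in a set of lengths.

2. If we cancel the common atoms of two distinct factorizations of $a$, at least two atoms remain on each side. Hence their distance is at least $2$, and a factorization of length $2$ shares no atom with any other. A chain from length $2$ to length $k$ passes at some point from length $2$ to a length at least $k$, and there the distance is at least $k$.
\end{proof}

\subsection{\bf Monoids of ideals.}
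We recall some textbook facts about the one-dimensional noetherian domain $\cO$. Every nonzero ideal is uniquely a product of primary ideals with distinct radicals, and the $\fp$-primary ideals correspond to the nonzero proper ideals of $\cO_\fp$ (\cite[Propositions 9.1 and 4.8]{AM}). A nonzero ideal is invertible if and only if it is locally principal (\cite[I.12.4]{Ne}). So localization gives isomorphisms
\begin{equation}\label{coprod}
\cI(\cO)\cong\coprod_{\fp}\cI(\cO_\fp)\quad\text{and}\quad\cI^*(\cO)\cong\coprod_{\fp}\cI^*(\cO_\fp),
\end{equation}
where $\fp$ runs through the maximal ideals. Each component is divisor-closed in its coproduct, and $\cI^*(\cO)$ is a cancellative divisor-closed submonoid of $\cI(\cO)$. If $f\notin\fp$, then $\cO_\fp$ is a discrete valuation domain (\cite[I.12.10]{Ne}), so the components at $\fp$ are factorial.

Since $\cI^*(\cO_\fp)$ consists of the nonzero principal ideals, we identify factorizations of an element of $\cO_\fp$, up to units, with those of the ideal it generates.

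\section{Localizations of quadratic orders}\label{3}

Write $\cO_K=\Z[\omega]$, so that $\cO=\Z\oplus\Z f\omega$. For $a\in K$, let $\overline a$, $\tr(a)$, and $\cN(a)$ be its conjugate, trace, and norm. We fix a prime divisor $p$ of $f$ and put
\[
n=\vv_p(f),\quad V=\Z_{(p)},\quad \theta=p^n\omega,\quad R=V\cO=V\oplus V\theta,\quad \fm=pV\oplus V\theta.
\]
Since $\theta^2=\tr(\theta)\theta-\cN(\theta)\in p\fm$, the set $\fm$ is an ideal of $R$ with $R/\fm\cong\mathbb F_p$ and
\begin{equation}\label{square}
\fm^2=p\fm.
\end{equation}
As $R$ is integral over $V$, every maximal ideal contains $p$, hence $\fm^2$, hence $\fm$. Thus $R$ is local, and $R=\cO_\fp$ for the unique maximal ideal $\fp$ of $\cO$ containing $p$. Conjugation is an automorphism of $R$. We write $a\simeq b$ if $aR=bR$, we call the atoms of $\cI(R)$ \emph{ideal atoms}, and we put
\[
S=\{x+\theta\mid x\in pV\}.
\]

\begin{lemma}\label{atoms}
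Let $I$ be a nonzero proper ideal of $R$.
\begin{enumerate}
\item[\textnormal{1.}] $I$ is an ideal atom if and only if $I\not\subset\fm^2$. In particular, the atoms of $R$ are the elements of $\fm\setminus\fm^2$, and every ideal atom contains one of them.
\item[\textnormal{2.}] The atoms of $R$ are the associates of $p$ and of the elements of $S$.
\item[\textnormal{3.}] $I=p^mA$ with a unique $m\ge0$ and a unique ideal atom $A$, and $\max\sL(I)=m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A product of two proper ideals lies in $\fm^2$. Conversely, if $I\subset\fm^2=p\fm$, then $I$ is the product of the proper ideals $pR$ and $p^{-1}I$.

2. Clearly $S\cup\{p\}\subset\fm\setminus p\fm$. Let $x+y\theta\in\fm\setminus p\fm$ with $x,y\in V$. If $y\in V^\times$, then division by $y$ gives an element of $S$. Otherwise $\vv_p(x)=1$ and $x+y\theta\simeq p$.

3. By 1., $p^{-m}I$ is an ideal atom if and only if $I\subset p^m\fm$ and $I\not\subset p^{m+1}\fm$, which holds for exactly one $m\ge0$. Then $m+1\in\sL(I)$, while a product of more than $m+1$ ideal atoms lies in $\fm^{m+2}=p^{m+1}\fm$.
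\end{proof}

For nonzero $a\in R$ we call $\deg a=\vv_p(\cN(a))$ the \emph{degree} of $a$. It is additive on products, and $a\overline a\simeq p^{\deg a}$. Units have degree $0$, $\deg p=2$, and nonunits have degree at least $2$ because $\fm\subset pV[\omega]$. We put
\[
D=\{\deg\alpha\mid\alpha\text{ is an atom of }R\}\quad\text{and}\quad M=\sup D\in\N\cup\{\infty\}.
\]

\begin{lemma}\label{degrees}
For $x\in pV$ we have $\deg(x+\theta)=2\vv_p(x)$ if $\vv_p(x)<n$, and $\deg(x+\theta)\ge2n$ otherwise. Furthermore, $M$ equals $2n$, $2n+1$, or $\infty$ according as $p$ is inert, ramified, or split, and
\[
D=\{2,4,\ldots,2n\}\cup[2n+1,M],
\]
except that $2n$ must be omitted if $p=2$ splits and $n\ge2$.
\end{lemma}

\begin{proof}
If $\vv_p(x)<n$, then $x^2$ is the only term of least valuation in
\[
\cN(x+\theta)=x^2+p^n\tr(\omega)x+p^{2n}\cN(\omega).
\]
This gives the degrees $2,4,\ldots,2n-2$. The other elements of $S$ are the $p^n(y+\omega)$ with $y\in V$. They have degree $2n+\vv_p(g(y))$, where $g=Y^2+\tr(\omega)Y+\cN(\omega)$. By Dedekind's factorization theorem (\cite[I.8.3]{Ne}), $g$ has no root, a double root, or two simple roots modulo $p$ according as $p$ is inert, ramified, or split.

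So $\vv_p(g(y))$ takes the value $0$ unless $p=2$ splits, and it takes a positive value unless $p$ is inert. If $p$ is ramified, then $\vv_p(g(y))\le1$, since otherwise $y+\omega$ would lie in the square $pV[\omega]$ of the maximal ideal of $V[\omega]$. If $p$ splits, then Hensel's lemma solves $g(y)\equiv p^k\bmod p^{k+1}$ for every $k\ge1$. Finally, the atom $p$ contributes the degree $2$, so there is no exception for $n=1$.
\end{proof}

The next lemma is our main source of relations.

\begin{lemma}\label{identity}
Let $\alpha\in S$ and $1\le j<\deg\alpha$. Then $\beta=\overline\alpha+p^j$ and $\gamma=\alpha+p^{-j}\cN(\alpha)$ are atoms of $R$, and
\[
\alpha\beta=p^j\gamma.
\]
\end{lemma}

\begin{proof}
Both $\overline\beta$ and $\gamma$ lie in $\alpha+pV=S$, and $\alpha\beta=\cN(\alpha)+p^j\alpha$.
\end{proof}

\begin{lemma}\label{bounds}
Let $k,\ell,m\in\N$.
\begin{enumerate}
\item[\textnormal{1.}] If $k,\ell\in\sL(I)$ for some $I\in\cI(R)$, then $2\ell\le kM$.
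\item[\textnormal{2.}] If $m\in D$, then $2\in\sL(p^m)$.
\item[\textnormal{3.}] In a factorization of $p^m$ of length at least $3$, all atoms have degree less than $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma~\ref{atoms}.1, $I$ contains a product of $k$ atoms of $R$, whose degree is at most $kM$. But the nonzero elements of $I\subset\fm^\ell=p^{\ell-1}\fm$ have degree at least $2\ell$.

2. If $\alpha$ is an atom of degree $m$, then $p^m\simeq\alpha\overline\alpha$.

3. Let $p^m=\alpha b$ with an atom $\alpha$ and $b\in\fm^2$. Then $p^m\overline\alpha\simeq p^{\deg\alpha}b$. If $\deg\alpha\ge m$, this puts the atom $\overline\alpha$ in $\fm^2$, a contradiction.
\end{proof}

\section{Catenary degrees and distances}\label{4}

We keep the notation of Section~\ref{3} and define the local counterpart of $c$ by
\[
c_p=\begin{cases}
2&\text{if $n=1$ and $p$ is inert,}\\
3&\text{if $n=1$ and $p$ is not inert,}\\
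5&\text{if $n\in\{2,3\}$ and $p=2$ splits,}\\
4&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{degrees}, $c_p\ge3$ if and only if $M\ge3$. We first prove the upper bounds, and then show that all values permitted by them occur.

\begin{lemma}\label{short}
If $1\le m<M$, then $\min\sL(p^m)\le c_p-1$.
\end{lemma}

\begin{proof}
This is clear for $m=1$. Let $m\ge2$, so that $c_p\ge3$. If $m\in D$, then Lemma~\ref{bounds}.2 applies. So let $m\notin D$. By Lemma~\ref{degrees} we have $n\ge2$, hence $c_p\ge4$, and there are two possibilities.

If $m$ is odd, then $m-1\in D$, and $3\in\sL(p\cdot p^{m-1})$.

Otherwise $p=2$ splits and $m=2n$. Then $m-2\in D$ and $4\in\sL(2^2\cdot2^{m-2})$, which suffices for $n\le3$. For $n\ge4$ we apply Lemma~\ref{identity} with $j=2$ to $\alpha=2^{n-1}+\theta$, which has degree $2n-2$. Since $\vv_2(\cN(\alpha)/4)=2n-4\ge n$, we have $\gamma=x+\theta$ with $\vv_2(x)=n-1$. Thus $\deg\gamma=2n-2$ and $\alpha\beta\overline\gamma=4\gamma\overline\gamma\simeq2^{2n}$, whence $3\in\sL(2^m)$.
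\end{proof}

\begin{proposition}\label{upper}
The monoid $\cI(R)$ is $c_p$-connected.
\end{proposition}

\begin{proof}
Put $U=pR$. By Lemma~\ref{atoms}.3, each ideal has only one factorization in which at most one entry differs from $U$. So it suffices to show that the number of entries different from $U$ can be lowered by $c_p$-steps whenever it is at least two.

Let $B$ and $C$ be two such entries, and write $BC=p^mA$ with an ideal atom $A$. Then $2,m+1\in\sL(BC)$, so $1\le m<M$ by Lemma~\ref{bounds}.1. For $i\in[1,m]$ let $z_i$ be a shortest factorization of $p^iR$. Then $z_1=U$, and $2\le|z_i|\le c_p-1$ for $i\ge2$ by Lemma~\ref{short}. Consider the chain
\[
B\cdot C,\quad z_m\cdot A,\quad U\cdot z_{m-1}\cdot A,\quad\ldots,\quad U^{m-1}\cdot z_1\cdot A=U^m\cdot A.
\]
The first step replaces $2$ atoms by $|z_m|+1$ atoms. Each later step replaces $z_i$ by $U\cdot z_{i-1}$ for some $i\in[2,m]$. All of these are $c_p$-steps, and at the end at most one entry differs from $U$.
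\end{proof}

\begin{proposition}\label{small}
We have $1\in\Ca(\cI(R))$ and $2\in\Ca(\cI^*(R))$.
\end{proposition}

\begin{proof}
The ideal $\fm^2$ has the distinct factorizations $\fm\cdot\fm$ and $pR\cdot\fm$, and $\sL(\fm^2)=\{2\}$ by Lemma~\ref{atoms}.3. So $\sfc(\fm^2)=1$ once we know that $\fm$ occurs in every factorization. Assume that $\fm^2=AB$ with ideal atoms $A,B\ne\fm$. Both contain $\fm^2$, and $\fm/\fm^2=\fm/p\fm$ has dimension $2$ over $\mathbb F_p$. Hence $A=\alpha R+\fm^2$ and $B=\beta R+\fm^2$ for some $\alpha,\beta\in\fm$. Then $\alpha\beta$ spans $\fm^2/\fm^3=p\fm/p^2\fm$, although this space has dimension $2$, a contradiction.

Lemma~\ref{identity} with $j=1$ gives an element $a=\alpha\beta=p\gamma$. These two factorizations are distinct because $\alpha,\beta\notin pR$. Since $\sL(a)=\{2\}$, Lemma~\ref{general}.2 shows that $\sfc(a)=2$.
\end{proof}

\begin{proposition}\label{lower}
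If $k\in[3,c_p]$, then $k\in\Ca(\cI^*(R))$ and $k-2\in\Delta(\cI^*(R))$.
\end{proposition}

\begin{proof}
We find $a\in R$ with $\sL(a)\cap[2,k]=\{2,k\}$ such that $\max\sL(a)=k$ or $k=c_p$. Then $k-2$ is a distance, $\sfc(a)\ge k$ by Lemma~\ref{general}.2, and $\sfc(a)\le\min\{\max\sL(a),c_p\}=k$ by Proposition~\ref{upper}.

\smallskip
CASE 1: $k=3$. Since $M\ge3$, some $\alpha\in S$ has degree at least $3$. Lemma~\ref{identity} with $j=2$ gives $a=\alpha\beta=p^2\gamma$, and $\sL(a)=\{2,3\}$ by Lemma~\ref{atoms}.3.

\smallskip
CASE 2: $k=\min(D\setminus\{2\})$. Take $a=p^k$. By Lemma~\ref{bounds}, $2\in\sL(a)$, and every longer factorization consists of atoms of degree $2$. Since $\deg a=2k$, we get $\sL(a)=\{2,k\}$.

\smallskip
If $k\ge4$, then $n\ge2$. In that case $\min(D\setminus\{2\})$ is $5$ if $p=2$ splits and $n=2$, and it is $4$ otherwise. So we are left with a split prime $p=2$ and two pairs $(n,k)$.

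\smallskip
CASE 3: $p=2$ splits and $(n,k)=(2,4)$. Here $D=\{2\}\cup[5,\infty]$. Choose $\alpha=x+\theta\in S$ of degree $5$ and take $a=8\alpha$, so that $\max\sL(a)=4$. We have $4\mid x$ by Lemma~\ref{degrees}, and $\tr(\omega)$ is odd because $2$ splits. Hence $\tr(\alpha)=2x+4\tr(\omega)\simeq4$. Therefore
\[
\beta=\frac{\alpha^2}{\tr(\alpha)}=\alpha-\frac{\cN(\alpha)}{\tr(\alpha)}\in S\quad\text{and}\quad\overline\alpha\beta=\frac{\cN(\alpha)}{\tr(\alpha)}\,\alpha\simeq a,
\]
whence $2\in\sL(a)$. Assume that $a=\delta_1\delta_2\delta_3$ with atoms $\delta_i$. Since $\deg a=11<2+5+5$, we may suppose that $\deg\delta_1=\deg\delta_2=2$. Then
\[
16\,\delta_3\simeq8\,\alpha\overline{\delta_1}\,\overline{\delta_2}\in8\fm^3=16\fm^2,
\]
which is impossible for an atom $\delta_3$. Thus $\sL(a)=\{2,4\}$.

\smallskip
CASE 4: $p=2$ splits and $(n,k)=(3,5)$. Here $k=c_p$ and $D=\{2,4\}\cup[7,\infty]$. Take $a=2^7=2^3\cdot2^4$, so that $2,5\in\sL(a)$ by Lemma~\ref{bounds}.2. In a factorization of length $3$ or $4$, the degrees lie in $\{2,4\}$ by Lemma~\ref{bounds}.3, and they add up to $14$. So they are $4,4,4,2$. By Lemma~\ref{degrees}, the first two atoms are associated to $x+\theta$ and $y+\theta$ with $\vv_2(x)=\vv_2(y)=2$. Then $x+y\in8V$, and
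\[
(x+\theta)(y+\theta)=xy+(x+y)\theta+\theta^2=8\delta
\]
for some $\delta\in R$. As $\deg\delta=2$, the element $\delta$ is an atom. Cancelling $8$ from the factorization of $a$ gives $3\in\sL(2^4)$, whereas $\sL(2^4)=\{2,4\}$ by Case 2. Thus $\sL(a)\cap[2,5]=\{2,5\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The prime $2$ splits if and only if $d_K\equiv1\bmod8$, so $c$ is the largest of the numbers $c_p$ with $p\mid f$. By Proposition~\ref{upper} and \eqref{coprod}, $\cI(\cO)$ is $c$-connected, and so is its divisor-closed submonoid $\cI^*(\cO)$. Lemma~\ref{general} now shows that the four sets in the theorem are contained in the stated intervals. For the reverse inclusions, choose $p$ with $c_p=c$ and apply Propositions~\ref{small} and~\ref{lower} to the divisor-closed submonoids $\cI(R)$ and $\cI^*(R)$. The last assertion follows because both monoids have catenary degree $c$, and $[1,c-2]$ is empty exactly when $c=2$.
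\end{proof}

\section{An application to unions of sets of lengths}\label{5}

For a monoid $H$, let $\cU_k(H)$ be the union of all sets $\sL(a)$ that contain $k$. The \emph{elasticity} $\rho(H)$ is the supremum of the quotients $\ell/k$ with $k\ge1$ and $\ell\in\cU_k(H)$. Let $\mu$ be the largest of the numbers $M$ of Lemma~\ref{degrees}, taken over the prime divisors of $f$. The following result is \cite[Theorem 5.2]{BGR}.

\begin{theorem}\label{unions}
Let $H$ be $\cI(\cO)$ or $\cI^*(\cO)$. For all $k\ge2$ we have
\[
\cU_k(H)=\{\ell\in\N_{\ge2}\mid 2\ell\le k\mu\text{ and }2k\le\ell\mu\}.
\]
In particular, $\rho(H)=\mu/2$. The set $\cU_k(H)$ equals $\N_{\ge2}$ if a split prime divides $f$, and otherwise it is an interval with maximum $\lfloor k\mu/2\rfloor$.
\end{theorem}

\begin{proof}
By symmetry, it suffices to show for $2\le k\le\ell$ that $\ell\in\cU_k(H)$ if and only if $2\ell\le k\mu$. The inequality is necessary: it holds in each component of \eqref{coprod}, by Lemma~\ref{bounds}.1 or by factoriality, and we add over the components.

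For the converse, choose $p$ with $M=\mu$ and write $\cU_k=\cU_k(\cI^*(R))$. Lemma~\ref{identity} with $j=\ell-1$ shows that $[2,M]\subset\cU_2$. Multiplying by $p^{k-2}$, we obtain $[k,M+k-2]\subset\cU_k$, which settles the case $M=\infty$.

Let $M<\infty$. Then $p$ does not split, so $\deg$ is a multiple of the valuation at the only prime of $K$ above $p$. Apply Lemma~\ref{identity} to an $\alpha\in S$ of degree $M$, with $1\le j\le M/2$. Then $\deg\gamma\ge\min\{M,2(M-j)\}=M$, so $\deg\gamma=M$ and $\alpha\beta\overline\gamma\simeq p^{M+j}$. Hence $M+j\in\cU_3$. We now know that $[k,\lfloor kM/2\rfloor]\subset\cU_k$ for $k\in\{2,3\}$, and the general case follows by induction from $\cU_k+\cU_2\subset\cU_{k+2}$.
\end{proof}

\end{document}
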